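\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{main}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\allowdisplaybreaks

\begin{document}
\title{On the strength of self-orthogonal designs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the largest strength $t$ of a self-orthogonal design with
block size $k$ grows linearly with $k$, at a rate strictly less than $1/4$.
More precisely, simple self-orthogonal $t$-designs on $O(t)$ points exist
for every $t$, whereas $t\le(1/4-\varepsilon)k$ whenever $k$ is large.
It follows that only finitely many simple self-orthogonal designs satisfy
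$t\ge\lfloor k/4\rfloor+1\ge2$.
We also show that, when repeated blocks are allowed, every doubly even
self-dual code of minimum weight $d$ supports a design of strength
proportional to $d$, and none of strength greater than $d/2+1$.
\end{abstract}

\section{Introduction}\label{sec:1}

Let $1\le t<k<v$.
A \emph{$t$-$(v,k,\lambda)$ design}, or a design of \emph{strength} $t$,
consists of $v$ points and a finite family of $k$-sets of points, the blocks,
which covers each $t$-set exactly $\lambda>0$ times.
Blocks may be repeated, and the design is \emph{simple} if they are not.
We call a design \emph{self-orthogonal} if $k$ is even and any two blocks
share an even number of points (see~\cite{T86}).
Equivalently, the blocks generate a binary self-orthogonal code.

The best known examples come from the Assmus--Mattson theorem~\cite{AM}.
It gives self-orthogonal $5$-designs in the extremal doubly even self-dual
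codes of length divisible by $24$, beginning with the Witt $5$-$(24,8,1)$ design.
The possibility that these codes yield $6$-designs is studied
in~\cite{BKST} and~\cite{MN}.
Simple designs of every strength exist by a theorem of Teirlinck~\cite{Tei},
but we know of no self-orthogonal $6$-design in the literature,
even with repeated blocks.

In the other direction, the Mendelsohn equations of a self-orthogonal design
become overdetermined when
\begin{equation}\label{eq:quarter}
t\ge\lfloor k/4\rfloor+1\ge2.
\end{equation}
Equations of this kind were used to characterize designs related to the
extremal codes of lengths $24$, $48$ and $72$ in~\cite{T86}, \cite{HMT}
and~\cite{HKM}.
Harada~\cite{H} started a general study of the range~\eqref{eq:quarter}.
Extending work of Lalaude-Labayle~\cite{LL}, he classified the self-orthogonal
codes whose minimum weight codewords form a design
satisfying~\eqref{eq:quarter} and $t\le11$.
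He also considered \emph{unsaturated} designs, those which are not
the set of minimum weight codewords of a self-dual code generated by them,
and listed their possible parameters for $8\le k\le30$ and $v\le10000$.

Our first result shows that the whole family defined by~\eqref{eq:quarter}
is finite, and that the ratio $1/4$ cannot even be approached.
No assumption is made on the code generated by the blocks.

\begin{main}\label{thm:upper}
There are constants $\varepsilon>0$ and $k_0$ such that every
self-orthogonal $t$-$(v,k,\lambda)$ design with $k\ge k_0$ satisfies
\[
t\le\left(\frac14-\varepsilon\right)k.
\]
Moreover, up to isomorphism, only finitely many simple self-orthogonal designs
satisfy~\eqref{eq:quarter}.
\end{main}

The second result shows that a linear bound is of the correct order.

\begin{main}\label{thm:exist}
There is a constant $c_1>0$ with the following property.
If $1\le t\le c_1v$ and $k$ is an even integer with $2v/5\le k\le3v/5$,
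then there is a simple self-orthogonal $t$-$(v,k,\lambda)$ design for
some $\lambda$.
\end{main}

Thus, for large even $k$, the largest strength of a simple self-orthogonal
design with block size $k$ lies between $c_1k$ and $(1/4-\varepsilon)k$.

The third result answers the corresponding question for each individual
self-dual code, up to a constant factor.
Unlike the Assmus--Mattson theorem, it has no hypothesis on the number of weights.
For a self-dual code $C$, let $C_0$ be its doubly even subcode.

\begin{main}\label{thm:code}
There is a constant $c_2>0$ such that the following hold for every binary
self-dual code $C$ of length $v$.
Let $d$ be the minimum weight of $C_0^\perp$, which is the minimum weight
of $C$ when $C$ is doubly even.
\begin{enumerate}
\item[\rm(i)]
If the blocks of a $t$-design are codewords of $C$, then $t\le d/2+1$.
\item[\rm(ii)]
If $1\le t\le c_2d$, then the codewords of weight $2\lfloor v/4\rfloor$,
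taken with suitable positive multiplicities, form a $t$-design.
The ratio of any two multiplicities can be taken to be at most $1+2^{-t}$.
\end{enumerate}
\end{main}

\begin{rem}
Equality holds in Theorem~\ref{thm:code} (i) for the extended Hamming code of
length $8$ and the extended Golay code.
We do not compute $\varepsilon$, $k_0$, $c_1$ or $c_2$, and we do not determine
the finite list in Theorem~\ref{thm:upper}.
We do not know whether every code in Theorem~\ref{thm:code} also contains a
simple design of strength proportional to $d$.
\end{rem}

Section~\ref{sec:pre} collects basic facts and proves that the dual code of a
$t$-design has no nontrivial vector of weight less than $2t-2$.
Theorems~\ref{thm:upper}, \ref{thm:exist} and~\ref{thm:code} are proved in
Sections~\ref{sec:upper}, \ref{sec:exist} and~\ref{sec:code}, respectively.
These three sections can be read independently.

\section{Preliminaries}\label{sec:pre}

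\subsection{Self-orthogonal codes}

All codes are binary and linear.
A vector $x$ is identified with its support, and $|x|$ is its weight.
We write $\FF_2^S$ for the space of vectors supported on a set $S$.
Logarithms are natural.

A self-orthogonal code of even length $n$ is contained in a self-dual code.
By Rains~\cite{R}, the minimum weight of the latter is at most
$4\lfloor n/24\rfloor+4$ if $n\not\equiv22\pmod{24}$, and at most
$4\lfloor n/24\rfloor+6$ otherwise.
In both cases it is at most $n/6+4$.

If $C$ is self-dual, then $w\mapsto|w|/2\bmod2$ is linear on $C$.
Hence there is a vector $y_0$ with
\begin{equation}\label{eq:shadow}
y_0\cdot w\equiv|w|/2\pmod2\quad(w\in C),
\end{equation}
and $C_0^\perp=C\cup(y_0+C)$.
The coset $y_0+C$ is the shadow of $C$~\cite{CS}.

We need the following simple estimate (compare~\cite{RV}).

\begin{lem}\label{lem:CS}
Let $E$ be a self-orthogonal code of dimension $l$ and let $0\le z\le1$.
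Then $\sum_{u\in y+E}z^{|u|}\le(1+z^2)^l$ for every vector $y$.
\end{lem}
\begin{proof}
A generator matrix $(I\mid M)$ of $E$ satisfies $MM^T=I$, so $E$ has two
disjoint information sets $I_1$ and $I_2$.
Restriction to either of them maps $y+E$ bijectively onto $\FF_2^l$.
Now use $z^{|u|}\le z^{|u\cap I_1|}z^{|u\cap I_2|}$ and the
Cauchy--Schwarz inequality.
\end{proof}

\subsection{Mendelsohn equations and Krawtchouk polynomials}

Let $\cD$ be a $t$-$(v,k,\lambda)$ design.
We denote by $B$ a uniformly random block of $\cD$, and by $K$ a uniformly
random $k$-set of points.
The restrictions of $B$ and $K$ to any $t$ points have the same distribution.
In particular, for every set $S$ of points,
\begin{equation}\label{eq:M}
\EE\,P(|B\cap S|)=\EE\,P(|K\cap S|)
\quad\text{for all polynomials $P$ with $\deg P\le t$}.
\end{equation}
These are the Mendelsohn equations~\cite{M}.

Put $\chi_T(x)=(-1)^{|T\cap x|}$, and let $a_j=\EE\,\chi_T(K)$, where $|T|=j$.
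The numbers $a_j$ are normalized values of Krawtchouk polynomials.
Since $\sum_i\chi_{\{i\}}(K)=v-2k$, they satisfy $a_0=1$ and
\begin{equation}\label{eq:rec}
(v-2k)a_j=ja_{j-1}+(v-j)a_{j+1}.
\end{equation}

Two consecutive values cannot both be very small.
The proof uses an identity of the type given by Dombrowski and Fricke~\cite{DF}.

\begin{lem}\label{lem:Turan}
If $0\le j\le v/2$, then
$\max\{a_j^2,a_{j+1}^2\}\ge\bigl(3v^2\binom vj\bigr)^{-1}$.
\end{lem}
\begin{proof}
Put $\alpha_j=\binom vj^{1/2}a_j$ and $\beta_j=\sqrt{j(v-j+1)}$.
Then~\eqref{eq:rec} reads
$(v-2k)\alpha_j=\beta_j\alpha_{j-1}+\beta_{j+1}\alpha_{j+1}$.
Let
\[
\Delta_j=\beta_{j+1}^2(\alpha_j^2+\alpha_{j+1}^2)
-(v-2k)\beta_{j+1}\alpha_j\alpha_{j+1}.
\]
The recurrence gives $\Delta_0=v$ and
$\Delta_j-\Delta_{j-1}=(\beta_{j+1}^2-\beta_j^2)\alpha_j^2=(v-2j)\alpha_j^2$.
Hence $v\le\Delta_j\le3v^2\max\{\alpha_j^2,\alpha_{j+1}^2\}$.
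It remains to note that $\binom v{j+1}\le v\binom vj$.
\end{proof}

\subsection{A bound on weights in the dual code}

For even $t$, Harada~\cite[Lemma~2.3]{H} bounds the minimum weight of the dual
code of a $t$-design from below by $t-1+(v-t+1)/(k-t+1)$.
The next bound is stronger when $t$ is large compared with the last quotient.

\begin{prop}\label{prop:dual}
Let $\cD$ be a $t$-$(v,k,\lambda)$ design and let $S$ be a set of $m$ points,
where $0<m<v$.
If $|B\cap S|$ has the same parity for all blocks $B$, then $m\ge2t-2$.
\end{prop}
\begin{proof}
The function $\chi_S$ has a constant value $\eta=\pm1$ on the blocks.
It is not constant on all $k$-sets, so $m>t$.
Suppose that $m\le2t-3$.
For $T\subseteq S$, we have $\chi_T=\eta\chi_{S\setminus T}$ on the blocks.
Hence $a_j=\eta a_{m-j}$ for $t-3\le j\le t$.

Let $j\in\{t-2,t-1\}$.
The recurrence~\eqref{eq:rec} at $m-j$ becomes
\[
(v-2k)a_j=(m-j)a_{j+1}+(v-m+j)a_{j-1}.
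\]
Comparing this with~\eqref{eq:rec} at $j$ gives $(v-m)(a_{j+1}-a_{j-1})=0$,
and therefore
\[
a_{j+1}=a_{j-1}=(1-2k/v)a_j.
\]
Since $|1-2k/v|<1$, the two values of $j$ give $a_{t-2}=a_{t-1}=0$.
Running~\eqref{eq:rec} downwards, we obtain $a_0=0$, which is false.
\end{proof}

\begin{cor}\label{cor:S}
Let $\cD$ be a self-orthogonal $t$-$(v,k,\lambda)$ design and put
$n=2\lceil v/2\rceil$.
There is a set $S$ of $m$ points such that
\[
2t-2\le m\le\min\{k,\ n/6+4\},
\]
and such that $|B\cap S|$ is even and at most $k/2$ for every block $B\ne S$.
In particular, $t\le n/12+3$.
\end{cor}
\begin{proof}
After appending a zero coordinate if $v$ is odd, the blocks lie in a self-dual
code of length $n$.
Let $u$ be a nonzero codeword of minimum weight in this code, and let $S$ be
the set of original points in $u$.
Then $S\ne\emptyset$, since $|u|$ is even, and $m\le\min\{k,n/6+4\}$.
If $B\ne u$, then $|u+B|\ge|u|$, so $|B\cap S|\le k/2$.
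Proposition~\ref{prop:dual} gives the lower bound on $m$.
\end{proof}

\begin{rem}
The Witt design attains the bound $t\le n/12+3$.
For $n=56$ and $60$, Rains' bound gives $m\le12$, and so $t\le7$.
This excludes $(t,v,k)=(8,55,28)$ and $(8,59,30)$, which are left open
in~\cite[Table~6]{H}.
\end{rem}

\section{Self-orthogonal designs with $t$ close to $k/4$}\label{sec:upper}

In this section, $\cD$ is a self-orthogonal $t$-$(v,k,\lambda)$ design.
We first bound $v$.

\begin{lem}\label{lem:v}
If $t\ge2$, then $v\le10k^2/(t-1)$.
\end{lem}
\begin{proof}
We may assume that $v\ge3k$.
Fix a block $B_0$ and put $X=|B\cap B_0|$, $Y=|K\cap B_0|$ and $\mu=k^2/v$.
The polynomial $P(x)=\sum_{i=1}^{t-1}(-1)^{i-1}i\binom xi$ satisfies
$P(0)=0$, $P(1)=1$ and
\[
|P(x)|=x\binom{x-2}{t-2}\le t\binom xt\quad(x=2,3,\ldots).
\]
Since $X$ never equals $1$, it follows from~\eqref{eq:M} that
\[
\Pr(Y=1)\le\EE\left[P(X)+t\binom Xt\right]\le2t\,\EE\binom Yt
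\le\frac{2\mu^t}{(t-1)!}.
\]
On the other hand,
\[
\Pr(Y=1)=\mu\binom{v-k}{k-1}\Big/\binom{v-1}{k-1}
\ge\mu\left(1-\frac k{v-k}\right)^k\ge\mu e^{-3\mu}.
\]
Hence $e^{-3\mu}\le2(e\mu/(t-1))^{t-1}$.
If $\mu\le(t-1)/10$, this gives $(10e^{-1.3})^{t-1}\le2$, which is false.
\end{proof}

From now on, let $S$ and $m$ be as in Corollary~\ref{cor:S}, and put
$X=|B\cap S|$ and $Y=|K\cap S|$.
The next lemma forces $m$ to be close to $k/2$ when $t$ is close to $k/4$.

\begin{lem}\label{lem:m}
If $t\ge4$ and $m\ge k/2+2$, then
\[
(m-k/2-1)^2(k-4)^2\le(k-4t+16)kv^2.
\]
\end{lem}
\begin{proof}
Put $\ell=v-m-k$ and $(x)_2=x(x-1)$.
The probabilities $p(x)=\Pr(Y=x)$ satisfy
$(x+1)(\ell+x+1)p(x+1)=(m-x)(k-x)p(x)$.
Using this twice, we obtain
\[
\EE\bigl[(m-Y)_2(k-Y)_2f(Y+2)\bigr]=\EE\bigl[(Y)_2(\ell+Y)_2f(Y)\bigr]
\]
for every function $f$.
Take $f(x)=(k-x)\prod_{i=1}^j(x-2i)$, and put
\begin{align*}
W(x)&=(k-x)\prod_{i=0}^{j-1}(x-2i),\\
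Q(x)&=(m-x)_2(k-x-1)_2-(x-2j)(x-1)(\ell+x)_2.
\end{align*}
The identity says that $\EE[W(Y)Q(Y)]=0$.
The leading terms of $Q$ cancel, so $\deg WQ\le j+4$.
Thus $\EE[W(X)Q(X)]=0$ for $0\le j\le t-4$, by~\eqref{eq:M}.

Let $M\le k/2$ be the largest value of $X$ on blocks other than $S$, and take
$j=\min\{t-4,M/2\}$.
Since $X$ is even, $W(X)$ is positive when $2j\le X\le M$ and is zero otherwise.
Hence $Q(x)\le0$ for some value $x$ of $X$ with $2j\le x\le M$.
As $Q(2j)>0$, we have $M>2j$, and so $j=t-4$.
Since $x\le k/2$ and $0\le\ell+x\le v$, the inequality $Q(x)\le0$ yields
\[
(m-k/2-1)^2(k/2-2)^2\le(k/2-2t+8)(k/2)v^2.\qedhere
\]
\end{proof}

It remains to treat the case where $m$ is close to $2t$.
Here we compare the generating functions of $X$ and $Y$ in the complex plane.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The second assertion follows from the first and Lemma~\ref{lem:v}.
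Suppose that the first assertion fails.
Then there is a sequence of self-orthogonal designs with $k\to\infty$ and
$\liminf t/k\ge1/4$.
Choose $S$ for each of them, and then replace $t$ by
$\min\{t,\lfloor k/4\rfloor\}-1$.
Now $k=(4+o(1))t$ and $m\ge2t$.
Corollary~\ref{cor:S} gives $v\ge12t-25$, Lemma~\ref{lem:v} gives $v=O(t)$,
and Lemma~\ref{lem:m} gives $m\le k/2+o(t)$.
After passing to a subsequence, we have
\begin{equation}\label{eq:regime}
k/t\to4,\qquad 0\le m-2t=o(t),\qquad v/t\to\nu,\qquad 12\le\nu<\infty.
\end{equation}

\smallskip\noindent
\emph{Step 1: two generating functions.}
The polynomials
\[
F(z)=\EE\bigl[(1+(-1)^Y)z^{m-Y}\bigr]\quad\text{and}\quad G(z)=\EE\,z^{m-X}
\]
have nonnegative coefficients.
For any set $x$ of points,
\[
z^{m-|x\cap S|}=2^{-m}\sum_{T\subseteq S}\chi_T(x)(z-1)^{|T|}(z+1)^{m-|T|}.
\]
Let $b_j$ be the average of $\EE\,\chi_T(B)$ over the $j$-subsets $T$ of $S$.
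Then
\[
F(z)-G(z)=\sum_{j=0}^m\gamma_j(z-1)^j(z+1)^{m-j},\qquad
\gamma_j=2^{-m}\binom mj(a_j+a_{m-j}-b_j).
\]
We have $b_j=b_{m-j}$ because $X$ is even, and $b_j=a_j$ for $j\le t$.
With $s=m-t$, it follows that
\begin{equation}\label{eq:gamma}
\gamma_j=\gamma_{m-j}=2^{-m}\binom mj a_j\quad(s\le j\le m).
\end{equation}
Define $h(w)=\sum_j(-1)^j\gamma_jw^{j-t}$, so that
\begin{equation}\label{eq:FG}
F(z)-G(z)=(1+z)^{m-2t}(1-z^2)^t\,h\!\left(\frac{1-z}{1+z}\right).
\end{equation}

\smallskip\noindent
\emph{Step 2: the size of $h$.}
Put $\Gamma=\max_j|\gamma_j|$.
By~\eqref{eq:regime}, we have $2^{-m}\binom m{s+1}=e^{-o(t)}$ and
$\binom vs\le(e\nu)^te^{o(t)}$.
Hence~\eqref{eq:gamma} and Lemma~\ref{lem:Turan} give
\begin{equation}\label{eq:lower}
\Gamma\ge(e\nu)^{-t/2}e^{-o(t)}.
\end{equation}

Fix $\rho\in(0,1)$ with $\rho^4>1-4/\nu$.
For large $t$ and $s<j<m$, we have $v>2k$ and
\[
\frac{v-2k+j}{v-j}\le1-\frac{2(k-m)}v\le\rho^4.
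\]
Since $\binom mj$ is nonincreasing for $j\ge s$, it follows
from~\eqref{eq:rec} and~\eqref{eq:gamma} that
$|\gamma_{j+1}|\le\rho^4\max\{|\gamma_j|,|\gamma_{j-1}|\}$.
Therefore $|\gamma_{t-i}|=|\gamma_{s+i}|\le\Gamma\rho^{2i-2}$ for $0\le i\le t$.
As $s-t=o(t)$, we conclude that
\begin{equation}\label{eq:annulus}
|h(w)|\le\Gamma e^{o(t)}\quad\text{uniformly for }\rho\le|w|\le1/\rho.
\end{equation}

Fix $r>0$ with $(1-r)/(1+r)\ge\rho$, and consider the arc
\[
I=\left\{\frac{1-iy}{1+iy}\;\middle|\;r/2\le y\le r\right\}
\]
of the unit circle.
In the open annulus with $I$ removed, the harmonic measure of $I$ is at least
some $\omega>0$ at all points of the unit circle.
Here $\omega$ depends only on $\rho$ and $r$.
Cauchy's estimate, \eqref{eq:annulus} and the two-constants
theorem~\cite[Section~4.3]{Ran} give
\[
\Gamma\le\max_{|w|=1}|h(w)|
\le\Bigl(\max_I|h|\Bigr)^{\omega}\bigl(\Gamma e^{o(t)}\bigr)^{1-\omega}.
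\]
Thus $\max_I|h|\ge\Gamma e^{-o(t)}$.

\smallskip\noindent
\emph{Step 3: positivity.}
By Step~2 and~\eqref{eq:FG}, there is $y\in[r/2,r]$ with
\[
|F(iy)-G(iy)|\ge(1+r^2/4)^t\,\Gamma e^{-o(t)}.
\]
At the real point $y$, \eqref{eq:FG} and~\eqref{eq:annulus} give
$|F(y)-G(y)|\le\Gamma e^{o(t)}$.
Since the coefficients of $F$ and $G$ are nonnegative,
\[
(1+r^2/4)^t\,\Gamma e^{-o(t)}\le F(y)+G(y)\le2F(r)+\Gamma e^{o(t)}.
\]
Hence $\Gamma\le F(r)$ for large $t$.
Expanding $r^{m-Y}=\prod_{j\in S}(r+(1-r)1_{j\in K})$ and using
$\Pr(T\subseteq K)\le(k/v)^{|T|}$, we obtain $F(r)\le2(r+k/v)^m$.
Together with~\eqref{eq:lower}, this shows that
\[
(e\nu)^{-1/2}\le(r+4/\nu)^2.
\]
Letting $r\to0$ gives $\nu^3\le256e<12^3$, contrary to~\eqref{eq:regime}.
\end{proof}

\section{Simple self-orthogonal designs of large strength}\label{sec:exist}

We start from an ordinary design with few blocks, and replace each block by
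many rearrangements of it.
The rearrangements are selected by linear equations which force
self-orthogonality but impose no condition on any $t$ points.
The way in which we obtain free binary choices from a set of fixed size is
suggested by von Neumann's procedure for extracting random bits, as iterated
by Peres~\cite{P}.

Recall that $\Omega\subseteq H^n$ is an \emph{orthogonal array} of strength $t$
if any $t$ coordinates of a uniformly random element of $\Omega$ are
independent and uniform on $H$.

\begin{thm}[Kuperberg, Lovett and Peled~{\cite[Theorems~1.1 and~1.3]{KLP}}]
\label{thm:KLP}
There is an absolute constant $\kappa$ with the following properties.
\begin{enumerate}
\item[\rm(i)]
For $1\le t<k<v$, there is a simple $t$-$(v,k,\lambda)$ design, for some
$\lambda$, with at most $(\kappa v/t)^{\kappa t}$ blocks.
\item[\rm(ii)]
For $1\le t\le n$ and any finite set $H$ with $|H|\ge2$, there is an orthogonal
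array $\Omega\subseteq H^n$ of strength $t$ with
$|\Omega|\le(\kappa|H|n/t)^{\kappa t}$.
\end{enumerate}
\end{thm}

Put $N=\lfloor v/2\rfloor$ and divide the points into $N$ ordered pairs,
with one point left over if $v$ is odd.
For a $k$-set $x$, define $a=a(x)$ and $y=y(x)$ in $\FF_2^N$ by writing the
restriction of $x$ to the $i$th pair as $(a_i,a_i+y_i)$.
Since $k$ is even, $|y|$ is odd exactly when there is a leftover point
and $x$ contains it.
Hence two $k$-sets $x$ and $x'$ satisfy
\begin{equation}\label{eq:ip}
\begin{split}
x\cdot x'&=a\cdot y'+a'\cdot y+y\cdot y'+|y||y'|\\
&=\bigl(a\cdot y'+\phi(y,y')\bigr)+\bigl(a'\cdot y+\phi(y',y)\bigr)
\end{split}
\end{equation}
in $\FF_2$, where $\phi(y,y')=\sum_{i<j}y_iy'_j$.

We call a pair \emph{empty}, \emph{split} or \emph{full} if it contains
$0$, $1$ or $2$ points of $x$, respectively.
Put $q=10^6$ and form $n=\lfloor N/q\rfloor$ disjoint \emph{cells}, each
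consisting of $q$ pairs.
Let $n_0,n_1,n_2$ be the numbers of empty, split and full pairs in a cell.
We say that $x$ is \emph{regular} if
\[
\sum_{\text{cells}}\min\{n_1,q-n_1\}\ge0.47N
\quad\text{and}\quad
\sum_{\text{cells}}\min\{n_0,n_2\}\ge0.15N.
\]

\begin{lem}\label{lem:regular}
There is $c_0>0$ such that, for large $v$ and $2v/5\le k\le3v/5$,
a uniformly random $k$-set is regular with probability at least $1-2^{-c_0v}$.
\end{lem}
\begin{proof}
First choose each point independently with probability $k/v$.
Then $n_1$ and $q-n_1$ have means at least $0.48q$, and $n_0$ and $n_2$ have
means at least $0.16q$.
All four have standard deviation at most $\sqrt q/2$.
Hence the two minima have means at least $0.479q$ and $0.159q$.
The cells are independent, so Hoeffding's inequality shows that the set fails
to be regular with probability exponentially small in $v$.
Finally, condition on the set having size $k$, an event of probability
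at least $1/(v+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Let $H=S_2\wr S_q$ be the group of permutations of the $2q$ points of a cell
which map pairs to pairs.
The group $H^n$ acts on the point set, fixing the points outside the cells.
Take a $t$-design $\cD_0$ and an orthogonal array $\Omega\subseteq H^n$
from Theorem~\ref{thm:KLP}.
If $c_1$ is small enough, then $v\ge1/c_1$ is as large as we wish, $t\le n$, and
\[
|\cD_0|<2^{c_0v},\qquad|\cD_0||\Omega|\le2^{0.005N},\qquad
\binom nt2^{qt}\le2^{0.001N}.
\]
By applying a random permutation to $\cD_0$ and using Lemma~\ref{lem:regular},
we may assume that all its blocks are regular.

\smallskip\noindent
\emph{Step 1: moves.}
Put $p=\lfloor0.47N\rfloor$ and $p'=p+\lfloor0.15N\rfloor$.
For each $x\in\cD_0$, regularity allows us to fix two families of elements of $H^n$.
\begin{itemize}
\item
The $p$ \emph{first moves} each exchange a split pair with a nonsplit pair in
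the same cell.
\item
Of the $p'$ \emph{second moves}, $p$ exchange the two points of a split pair.
The others each exchange an empty pair with a full pair in the same cell.
\end{itemize}
Within each family, the moves are chosen to involve disjoint sets of pairs.
For $\omega\in\Omega$, $\alpha\in\FF_2^p$ and $\beta\in\FF_2^{p'}$,
let $B(x,\omega,\alpha,\beta)$ be the $k$-set obtained from $x$ by applying the
second moves selected by $\beta$, then the first moves selected by $\alpha$,
and then $\omega$.

The second moves do not change $y$.
Thus the vector $y$ of this set may be written $y(x,\omega,\alpha)$, and it is
an injective affine function of $\alpha$.
For fixed $x,\omega,\alpha$, the vector $a$ of this set is an injective affine
function of $\beta$.
Indeed, in both cases the individual moves add nonzero vectors with
disjoint supports.

Let $G$ be a set of $t$ cells.
Let $V=V(x,\omega,G)$ be the span of the vectors added to $y$ by the first
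moves outside $G$.
Let $W=W(x,\omega,\alpha,G)$ be the span of the vectors added to $a$ by the
second moves outside $G$.
Then $\dim V\ge p-qt$ and $\dim W\ge p'-qt$.
Since $p>qt$, the space $W$ contains the unit vector of some split pair of
the resulting set, and so
\begin{equation}\label{eq:indep}
y(x,\omega,\alpha)\notin W^\perp.
\end{equation}

\smallskip\noindent
\emph{Step 2: linear equations.}
Put $r_0=\lfloor0.45N\rfloor$ and $r_1=\lceil0.005N\rceil$.
We claim that there is a linear map
$L=(L_0,L_1)\colon\FF_2^N\to\FF_2^{r_0}\times\FF_2^{r_1}$ such that,
with $E=\ker L_0$, the following hold for all $x,\omega,\alpha$ and $G$:
\begin{enumerate}
\item[(a)] the restriction of $L$ to $V$ is surjective;
\item[(b)] if $y(x,\omega,\alpha)\in E$, then $E\cap W^\perp=\{0\}$.
\end{enumerate}
Choose $L$ uniformly at random.
A given nonzero linear functional vanishes on $L(V)$ with probability
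$2^{-\dim V}$.
Hence (a) fails with probability at most
\[
|\cD_0||\Omega|\binom nt2^{r_0+r_1-p+qt}\le2^{-0.009N+O(1)}.
\]
By~\eqref{eq:indep}, a nonzero $f\in W^\perp$ and $y(x,\omega,\alpha)$ are
linearly independent, so both lie in $E$ with probability $2^{-2r_0}$.
Hence (b) fails with probability at most
\[
|\cD_0||\Omega|\binom nt2^p\,2^{N-p'+qt}\,2^{-2r_0}\le2^{-0.044N+O(1)}.
\]
This proves the claim.

\smallskip\noindent
\emph{Step 3: the design.}
Give the elements $(x,\omega)$ of $\cD_0\times\Omega$ distinct labels
$\ell(x,\omega)\in\FF_2^{r_1}$.
Let $\cD$ consist of all $B(x,\omega,\alpha,\beta)$ whose vectors $a$ and $y$
satisfy
\begin{equation}\label{eq:select}
L(y)=(0,\ell(x,\omega))\quad\text{and}\quad
a\cdot f=\phi(y,f)\ \text{ for all }f\in E.
\end{equation}
All vectors $y$ which occur lie in $E$, so~\eqref{eq:ip} shows that any two
members of $\cD$ meet evenly.
A member of $\cD$ determines its label, hence $(x,\omega)$, then $\alpha$,
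and then $\beta$.
Thus there are no repetitions.

By (a), for each $(x,\omega)$ there are exactly $2^{p-r_0-r_1}$ vectors $\alpha$
satisfying the first condition in~\eqref{eq:select}.
Among them, the restriction $\alpha_G$ to the moves inside $G$ is uniformly
distributed.
By (b), the natural map from $W$ to the dual space of $E$ is surjective.
Hence each such $\alpha$ admits exactly $2^{p'-\dim E}$ vectors $\beta$, and
among them $\beta_G$ is uniformly distributed.

Consequently, for a uniformly random member $B$ of $\cD$, the pair $(x,\omega)$
is uniform on $\cD_0\times\Omega$.
Moreover, given $x$, the element $\omega$ is independent of $(\alpha_G,\beta_G)$,
and its restriction to $G$ is uniform on $H^t$.

Now let $T$ be a $t$-set, and choose $G$ containing all cells that meet $T$.
Since the moves belong to $H^n$, the set $B\cap T$ is distributed as
$\gamma(x)\cap T$, where $\gamma\in H^n$ and $x\in\cD_0$ are independent and uniform.
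Each $\gamma(\cD_0)$ is a $t$-design, so
$\Pr(T\subseteq B)=\binom kt/\binom vt$.
Therefore $\cD$ is a $t$-design.
\end{proof}

\section{Designs supported by self-dual codes}\label{sec:code}

Let $C$ and $d$ be as in Theorem~\ref{thm:code}, and put $N=v/2$ and
$k=2\lfloor v/4\rfloor$.
We show that the codewords of weight $k$ nearly form a design, and then
correct the error.
For binomial approximations to the weight distribution of doubly even self-dual
codes by linear programming, see~\cite{KL}.
Here we need an estimate valid for all large $d$, however large $v$ is.

Until the proof of Theorem~\ref{thm:code}, we assume that $d$ exceeds a
suitable absolute constant, and we put
\[
s=\lfloor d/10^5\rfloor,\qquad\Lambda=s\log(v/s),\qquad z_0=\sqrt{\Lambda/(4v)}.
\]
Note that $v/s\ge10^5$ and $\Lambda\le N$.
All implied constants are absolute.
After permuting coordinates, we have
\[
C=\{(f,fA)\mid f\in\FF_2^N\},\qquad AA^T=I.
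\]

\subsection{Vectors of small weight in a coset}

\begin{lem}\label{lem:small}
For every $y\in\FF_2^v$ and $0\le z\le z_0$,
\[
\sum_{u\in y+C,\ |u|\ge d/2}z^{|u|}\le4e^{-\Lambda/8}.
\]
\end{lem}
\begin{proof}
Write $u=(u',u'')$ with $u',u''\in\FF_2^N$.
Each half determines $u$ within its coset, and one of the halves has weight at least $s$.
By symmetry, it suffices to bound the sum over
$U=\{u\in y+C\mid|u'|\ge s\}$ by $2e^{-\Lambda/8}$.

Define the \emph{core} of $u\in U$ to be $u'$ with its first $s$ points removed.
Among the vectors with a given core, choose one of least weight as the \emph{leader}.
Distinct leaders have distinct cores and distinct second halves.
By the Cauchy--Schwarz inequality, they contribute at most $z^s(1+z^2)^N$.

If $u$ is not a leader, let $x$ be the sum of $u$ and its leader.
Then $x$ is a nonzero codeword with $|x'|\le2s$.
Also $|u+x|\le|u|$, that is, $|u\cap x|\ge|x|/2$.
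There are at most $(eN/2s)^{2s}\le e^{2\Lambda}$ possibilities for $x$.
Once $x$ and $u\cap x$ are fixed, $u\setminus x$ lies in a coset of the
self-orthogonal code $\{w\in C\mid w\cap x=\emptyset\}$.
By Lemma~\ref{lem:CS}, each $x$ therefore contributes at most
$2^{|x|}z^{|x|/2}(1+z^2)^N$.

We have $z\le(s/v)^{1/4}$, and hence $4z\le(s/v)^{1/8}$.
Since $|x|\ge d\ge48s$, the whole sum over $U$ is at most
\[
(1+z^2)^N\bigl(z^s+e^{2\Lambda}(4z)^{d/2}\bigr)
\le e^{\Lambda/8}\bigl(e^{-\Lambda/4}+e^{-\Lambda}\bigr)\le2e^{-\Lambda/8}.
\qedhere
\]
\end{proof}

\subsection{Unbalanced codewords}

We call a subspace $V$ of $\FF_2^N$ \emph{spread} if
$\dim(V\cap\FF_2^S)\le|S|/200$ for every set $S$ of coordinates.
The next argument is in the spirit of Chang's lemma~\cite{Ch} and of the
decomposition of codes in~\cite{KPS}.

\begin{lem}\label{lem:spread}
Every set $\cJ$ of at least $N/2$ columns of $A$ has a subset $J$ with
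$|J|\ge\Lambda/500$ whose span is spread.
\end{lem}
\begin{proof}
Let $J\subseteq\cJ$ be maximal such that its span $V$ is spread.
Put $D(S)=\dim(V\cap\FF_2^S)$.
This function satisfies $D(S)+D(S')\le D(S\cup S')+D(S\cap S')$.
Choose $S$ maximizing $400D(S)-|S|$.
Comparison with the empty set gives $|S|\le400|J|$.

Let $x\in\cJ\setminus J$.
Since $V$ is spread and $V+\langle x\rangle$ is not, there is a set $S'$ with
$x\in V+\FF_2^{S'}$ and $|S'|<200(D(S')+1)$.
Then
\begin{align*}
|S'\setminus S|&<200\bigl(D(S')+1-D(S\cap S')\bigr)\\
&\le200\bigl(D(S\cup S')-D(S)+1\bigr)\le\tfrac12|S'\setminus S|+200,
\end{align*}
where the last inequality follows from the choice of $S$.
Hence every column in $\cJ$ is the sum of a vector of weight less than $400$
and a vector in $Z=V+\FF_2^S$.
Fix such a decomposition for each column, and note that $\dim Z\le401|J|$.

If $\binom{|\cJ|}s>|Z|$, then two $s$-subsets of $\cJ$ have the same sum of
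components in $Z$.
Their symmetric difference is a nonzero vector $g$ with $|g|\le2s$ and
$|gA^T|\le800s$.
But then $(gA^T,g)$ is a nonzero codeword of weight at most $802s<d$.
Therefore $2^{401|J|}\ge\binom{|\cJ|}s\ge(v/4s)^s$, which implies
$|J|\ge\Lambda/500$.
\end{proof}

\begin{lem}\label{lem:unbalanced}
Let the coordinates of $f\in\FF_2^N$ be independent, each equal to $1$ with
probability $1/20$.
Then
\[
\Pr\bigl(|fA|-|f|<N/100\bigr)\le5e^{-\Lambda/10^4}.
\]
\end{lem}
\begin{proof}
By repeated use of Lemma~\ref{lem:spread}, we can cover at least $N/2$ columns
by disjoint sets $J$ as in that lemma.
Consider one of them, with span $V$ and $g=|J|=\dim V$.
Generate $f$ by choosing a set $R$ containing each coordinate independently
with probability $1/10$, and then taking $f$ uniform in $\FF_2^R$.
Given $R$, the restriction $(fA)_J$ is uniform on a subspace of dimension
$g-\dim V_R$, where $V_R=\{x\in V\mid x\cap R=\emptyset\}$.

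Reveal $R$ one coordinate at a time, and let $V'$ be the subspace of $V$
vanishing on the points of $R$ found so far.
While $\dim V'>g/10$, the support of $V'$ has more than $20g$ points.
Thus, during the first $20g$ steps, we can examine a new point of this support.
With probability $1/10$ it belongs to $R$, and then $\dim V'$ drops by one.
By Chernoff's inequality,
\[
\Pr(\dim V_R>g/10)\le\Pr\bigl(\mathrm{Bin}(20g,1/10)<0.9g\bigr)\le e^{-0.3g}.
\]
If $\dim V_R\le g/10$, then at least $0.9g$ coordinates of $(fA)_J$ are
independent and uniform.
In this case $|(fA)_J|<0.3g$ has probability at most $e^{-g/20}$, by
Hoeffding's inequality.

Call $J$ \emph{light} if $|(fA)_J|<0.3|J|$.
Each $J$ is light with probability at most $2e^{-\Lambda/10^4}$.
By Markov's inequality, except with probability $4e^{-\Lambda/10^4}$, the light
sets contain at most half of the covered columns, and then $|fA|\ge0.075N$.
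Finally, $\Pr(|f|>0.065N)\le e^{-0.00045N}\le e^{-\Lambda/10^4}$.
\end{proof}

\subsection{The codewords of middle weight}

\begin{prop}\label{prop:approx}
The code $C$ has codewords of weight $k$.
If $B$ is a uniformly random such codeword and $|T|\le s$, then
\[
|\Pr(T\subseteq B)-\Pr(T\subseteq K)|\le e^{-\Lambda/10^5}.
\]
\end{prop}
\begin{proof}
Put $\eta=e^{-\Lambda/(2\cdot10^4)}$ and $\sigma(w)=v-2|w|$.
For $y\in\FF_2^v$, define
\begin{equation}\label{eq:Phi}
\Phi_y(\theta)=\EE_{w\in C}\,\chi_y(w)e^{i\theta\sigma(w)}
=\sum_{u\in y+C}\psi_{|u|}(\theta),
\end{equation}
where $\psi_j(\theta)=(\cos\theta)^{v-j}(i\sin\theta)^j$.
The second expression follows by expanding
$\prod_j(\cos\theta+i\chi_{\{j\}}(w)\sin\theta)$ and using $C^\perp=C$.

\smallskip\noindent
\emph{Step 1: large angles.}
Suppose that $|\theta|\le\pi/8$ and $|\tan\theta|\ge z_0$.
We use Weyl differencing.
Let $x=(f,fA)$, with $f$ as in Lemma~\ref{lem:unbalanced}.
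Since $2r(1-r)=1/20$ has a solution $r\in(0,1)$, the codeword $x$ is
distributed as $x_1+x_2$, where $x_1$ and $x_2$ are independent and identically
distributed codewords.
Replace $w$ by $w+x_1$ in~\eqref{eq:Phi}, average over $x_1$, and apply the
Cauchy--Schwarz inequality in $w$.
This gives
\[
|\Phi_y(\theta)|^2\le
\EE_x\Bigl|\EE_{w\in C}\prod_{j\in x}e^{2i\theta\chi_{\{j\}}(w)}\Bigr|.
\]
The inner average has absolute value at most $1$, and it equals
\[
\sum_{u\in C,\ u\subseteq x}(\cos2\theta)^{|x|-|u|}(i\sin2\theta)^{|u|}.
\]
The codewords contained in $x$ form a self-orthogonal code of dimension at
most $|f|$, and $|\tan2\theta|\le1$.
By Lemma~\ref{lem:CS}, this sum has absolute value at most
$(\cos2\theta)^{|x|-2|f|}=(\cos2\theta)^{|fA|-|f|}$.
Since $\cos2\theta\le e^{-z_0^2}$, Lemma~\ref{lem:unbalanced} yields
\[
|\Phi_y(\theta)|^2\le5e^{-\Lambda/10^4}+e^{-\Lambda/800}=O(\eta^2).
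\]
We also note that, for $j\le s$ and any $\theta$ with $|\tan\theta|\ge z_0$,
\begin{equation}\label{eq:psi}
|\psi_j(\theta)|\le|\cos\theta|^N\le(1+z_0^2)^{-N/2}=O(\eta).
\end{equation}

\smallskip\noindent
\emph{Step 2: all angles up to $\pi/8$.}
Let $|T|=j\le s$, and let $y_0$ be as in~\eqref{eq:shadow}.
All vectors of $T+C$ other than $T$ have weight at least $d/2$.
If $C$ is not doubly even, then $y_0\notin C$, and the same holds for all
vectors of $T+y_0+C$.
We apply Lemma~\ref{lem:small} when $|\tan\theta|\le z_0$, and Step~1 otherwise.
For all $|\theta|\le\pi/8$, we obtain
\[
\Phi_T(\theta)=\psi_j(\theta)+O(\eta),
\]
and also $\Phi_{T+y_0}(\theta)=O(\eta)$ if $C$ is not doubly even.

\smallskip\noindent
\emph{Step 3: inversion.}
Put $\sigma_0=v-2k$.
For $w\in C$, the integer $\sigma(w)-\sigma_0$ is divisible by $4$.
Hence, by~\eqref{eq:shadow},
\begin{align*}
1_{|w|=k}&=\frac2\pi\int_{-\pi/8}^{3\pi/8}e^{i\theta(\sigma(w)-\sigma_0)}\,d\theta\\
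&=\bigl(1+(-1)^{k/2}\chi_{y_0}(w)\bigr)\,
\frac2\pi\int_{-\pi/8}^{\pi/8}e^{i\theta(\sigma(w)-\sigma_0)}\,d\theta.
\end{align*}
If $C$ is doubly even, then $8\mid v$ and the factor in parentheses is $2$.
Put $\gamma=4$ in this case, and $\gamma=2$ otherwise.
Step~2 gives
\[
\EE_{w\in C}\,\chi_T(w)1_{|w|=k}
=\frac\gamma\pi\int_{-\pi/8}^{\pi/8}\psi_j(\theta)e^{-i\theta\sigma_0}\,d\theta+O(\eta).
\]
Fourier inversion on the whole space $\FF_2^v$ gives
\[
2^{-v}\binom vk a_j=\frac1\pi\int_{-\pi/2}^{\pi/2}\psi_j(\theta)e^{-i\theta\sigma_0}\,d\theta.
\]
By~\eqref{eq:psi}, it follows that
\[
\EE_{w\in C}\,\chi_T(w)1_{|w|=k}=\gamma\,2^{-v}\binom vk a_j+O(\eta).
\]

We have $2^{-v}\binom vk\ge1/v$.
Also $\Lambda\ge\min\{(s/2)\log v,\sqrt v\}$, so $v\le\eta^{-1/2}$ for large $d$.
The case $T=\emptyset$ shows that there are codewords of weight $k$.
Dividing by this case, we obtain $\EE\,\chi_T(B)=a_j+O(\eta^{1/2})$.
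The assertion now follows for large $d$ from
$1_{T\subseteq x}=2^{-|T|}\sum_{T'\subseteq T}(-1)^{|T'|}\chi_{T'}(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:code}]
(i) Let $S\in C_0^\perp$ have weight $d$.
The blocks belong to $C\subseteq C_0^\perp$, so $d<v$.
Since all blocks have the same size, \eqref{eq:shadow} shows that they all meet
$S$ with the same parity.
Hence $d\ge2t-2$ by Proposition~\ref{prop:dual}.

(ii) Put $\delta=e^{-\Lambda/10^5}$ and $R=\binom vt$.
By taking $c_2$ small, we make $d\ge1/c_2$ as large, and $t/s$ as small, as we wish.
Since $\log R\le t\log(v/s)+t\log(es/t)$, we may assume that
Proposition~\ref{prop:approx} applies and that
\begin{equation}\label{eq:c2}
2t\le s\quad\text{and}\quad10\cdot18^tR\delta\le1.
\end{equation}

Let $B$ be as in that proposition.
Define matrices and vectors indexed by the $t$-sets by
\begin{align*}
G(T,T')&=\Pr(T\cup T'\subseteq B),&p(T)&=\Pr(T\subseteq B),\\
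G_0(T,T')&=\Pr(T\cup T'\subseteq K),&p_0(T)&=\Pr(T\subseteq K).
\end{align*}
Vandermonde's identity gives
\[
\binom vk G_0(T,T')=\sum_{i=0}^t\binom{v-2t}{k-2t+i}\binom{|T\cap T'|}i.
\]
Each matrix $\bigl(\binom{|T\cap T'|}i\bigr)_{T,T'}$ is a Gram matrix, and for
$i=t$ it is the identity.
Hence the least eigenvalue of $G_0$ is at least
$\binom{v-2t}{k-t}/\binom vk\ge9^{-t}$.

By Proposition~\ref{prop:approx}, all entries of $G-G_0$ and $p-p_0$ have
absolute value at most $\delta$.
In view of~\eqref{eq:c2}, the least eigenvalue of $G$ is at least $9^{-t}/2$.
Thus $G\xi=p_0-p$ has a rational solution, and
\[
\sum_T|\xi(T)|\le\sqrt R\,\|\xi\|_2\le2\cdot9^tR\delta\le2^{-t}/5.
\]
For a codeword $w$ of weight $k$, put $\mu(w)=1+\sum_{T\subseteq w}\xi(T)$,
the sum being over $t$-sets.
These rational numbers are positive, and the ratio of any two of them is at
most $1+2^{-t}$.
For every $t$-set $T$,
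\[
\EE\bigl[\mu(B)1_{T\subseteq B}\bigr]=p(T)+(G\xi)(T)=p_0(T)
=\binom kt\Big/\binom vt.
\]
Multiplying the numbers $\mu(w)$ by a common denominator gives the required
multiplicities.
\end{proof}

\end{document}
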